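\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{TheoremD}{Theorem D}
\newtheorem*{TheoremE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\Zl}{\mathbb{Z}_{\ell}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
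\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Et}{\widetilde{E}}

\begin{document}

\title[Frobenius paths and Tezuka's conjecture]{Modules over the loop ring, the space of Frobenius paths and a counterexample to Tezuka's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split connected reductive group, $\ell$ an odd prime and $q\equiv 1 \bmod \ell$.
Tezuka's conjecture predicts that the finite group $G(\Fq)$ and the free loop space of $BG(\mathbb{C})$ have isomorphic mod $\ell$ cohomology.
We regard the classifying space of $G(\Fq)$ as a space of paths twisted by the Frobenius map, on which the free loops act by concatenation.
Using this action for centralizers of elementary abelian subgroups we compare the two Poincar\'e series.
For every odd $\ell$ we find a semisimple group for which the two cohomologies are not even isomorphic as graded vector spaces.
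The same tools prove the additive form of the conjecture for $E_8$ at the prime $5$ and for $F_4$ at the prime $3$, and hence for all simply connected groups if $\ell\geq 5$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The cohomology of a finite group of Lie type, away from the defining characteristic, is closely tied to the topology of a free loop space.
Let $G$ be a split connected reductive group, let $\ell$ be a prime and let $q$ be a prime power with $q\equiv 1 \bmod \ell$, or $q\equiv 1\bmod 4$ if $\ell=2$.
For $G=\GL_n$, Quillen's computation \cite{Qui72} of the mod $\ell$ cohomology of $G(\Fq)$ gives the same ring as the cohomology of the free loop space $\Lambda BG(\mathbb{C})$.
In 1998 Tezuka \cite{Tez} asked whether there is always a ring isomorphism
\begin{equation}\label{eq_tezuka}
   \HH^{\bullet}(G(\Fq);\Fl)\cong \HH^{\bullet}(\Lambda BG(\mathbb{C});\Fl).
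\end{equation}
This has become known as \textit{Tezuka's conjecture}, see \cite{Kam08} and \cite{GL}.
By its \textit{additive form} we mean the weaker statement that the two sides are isomorphic as graded vector spaces.

The case where $\HH^{\bullet}(BG(\mathbb{C});\Fl)$ is a polynomial ring is studied by Kishimoto and Kono \cite{KK}.
Kameko \cite{Kam08} shows that the additive form holds for every $G$ once $q$ is replaced by a suitable power.
The strongest results that we know of are due to Grodal and Lahtinen \cite{GL}.
They show that the additive form holds whenever a certain \textit{fundamental class} in $\HH_{\dim G}(G(\Fq);\Fl)$ is non-zero, and they verify this for many groups, including all simply connected classical groups.
They know of no example where the class vanishes.
The exceptional groups at their odd torsion primes are not covered by their results.

The link between the two sides of \eqref{eq_tezuka} is a twisted path space.
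For a self-map $f$ of a space $M$ let $P_fM$ be the space of paths that run from a point $x$ to $f(x)$.
The identity gives the free loop space.
By Lang's theorem the Frobenius map of $BG$ gives $BG(\Fq)$.
For an involution of a closed manifold, Stegemeyer \cite{Ste} studies $P_fM$ together with $\Lambda M$ and uses concatenation to make the homology of $P_fM$ a module over the Chas-Sullivan ring \cite{CS}.
This module is free of rank one if $f$ is homotopic to the identity.
For the antipodal map of a sphere of even dimension at least four, on the other hand, the evaluation $P_fM\to M$ has no section and the two homologies differ.
For classifying spaces of connected groups a module structure of this kind was constructed earlier in \cite{GL}, where it is the source of the criterion mentioned above.

In this paper we disprove Tezuka's conjecture, even in its additive form, at every odd prime.
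We apply the module structure not to $G$ itself but to the centralizers of its elementary abelian subgroups, which may be disconnected.
For most of them the module is free.
For the remaining ones an Euler class prevents the existence of a section, as it does for antipodal paths, and we show that this can be seen in the Poincar\'e series of $G(\Fq)$.

From now on $\ell$ is odd.
Let $C$ be an algebraic group over $\Fq$ with Frobenius map $F$.
We have a space of \textit{Frobenius paths} $P_FBC$ and a free loop space $\Lambda BC$.
The Poincar\'e series of the second minus that of the first is called the \textit{defect} of $C$ and is denoted by $D(C)$.
For a split connected reductive group the additive form of the conjecture says that $D(G)=0$.
We say that $C$ has a \textit{homological section} if the evaluation $P_FBC\to BC$ splits at the level of cochains, see Definition \ref{def_section}.

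\begin{TheoremA}[Theorem \ref{thm_free}]
Assume that $\pi_0(C)$ is an $\ell$-group and that $C$ has a homological section.
Then concatenation induces an isomorphism $\HH^{\bullet}(P_FBC)\cong \HH^{\bullet}(\Lambda BC)$ of graded $\HH^{\bullet}(BC)$-modules.
\end{TheoremA}

For connected reductive groups this is a form of the criterion of Grodal and Lahtinen.
To apply it we need a supply of homological sections.
We construct them by passing to an extension of a maximal torus by a cyclic group of order $\ell$, which may be smaller than a Sylow subgroup of the Weyl group.
This has the following consequence, where the cases $(E_8,\ell=5)$ and $(F_4,\ell=3)$ are to our knowledge new.

\begin{TheoremB}[Theorem \ref{thm_simply_connected}]
Let $G$ be a split simply connected semisimple group and let $q\equiv1\bmod\ell$.
Assume that $\ell\geq 5$, or that $\ell=3$ and $G$ has no factor of type $E_6$, $E_7$ or $E_8$.
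Then the two sides of \eqref{eq_tezuka} are isomorphic as graded modules over the cohomology of $BG$.
\end{TheoremB}

Next we relate the defect of a group to the defects of its centralizers.
The tools are Quillen's descent to an elementary abelian group \cite{Qui71} and Duflot's filtration \cite{Duf83}.
A related formula for the leading term of a single Poincar\'e series is due to Lynn \cite{Lyn}.
In our case the leading terms cancel, and we have to reach a term of lower order.

\begin{TheoremC}[Theorem \ref{thm_localization}]
Let $G$ be a connected reductive group over $\Fq$ and let $r\geq1$.
Assume that every conjugacy class of elementary abelian $\ell$-subgroups of rank at least $r$ has a representative $A\subseteq G(\Fq)$, and that $D(C_G(A))=0$ if $\rk A>r$.
Then for $t\nearrow 1$ we have
$$ D(G)=\sum_{\rk A=r}\gamma_A(t)\,D(C_G(A))+O\big((1-t)^{1-r}\big), $$
where the $\gamma_A$ are rational functions which are regular and positive at $t=1$.
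\end{TheoremC}

We apply this to the semisimple group
\begin{equation}\label{eq_group}
   G=(\SL_{\ell})^4\big/\big\{(z_1,z_2,z_3,z_4)\in(\mu_{\ell})^4\,\big|\,z_1z_2z_3z_4=1\big\}.
\end{equation}
Central quotients of products of special linear groups have served as counterexamples before, for instance in Kameko's work on the integral Tate conjecture \cite{Kam15}.
Our main result is the following.

\begin{TheoremD}[Theorem \ref{thm_main}]
Let $\ell$ be an odd prime and let $G$ be the group \eqref{eq_group}.
Let $q$ be a prime power with $q\equiv 1\bmod \ell$ and $q\not\equiv1\bmod\ell^2$.
Then
$$ \sum_{i\geq0}\Big(\dim\HH^i(\Lambda BG(\mathbb{C});\Fl)-\dim\HH^i(G(\Fq);\Fl)\Big)\,t^i $$
is a rational function with a pole of order exactly $\ell+1$ at $t=1$.
For infinitely many $i$ we have
$$ \dim\HH^i(G(\Fq);\Fl)<\dim\HH^i(\Lambda BG(\mathbb{C});\Fl). $$
In particular Tezuka's conjecture is false.
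\end{TheoremD}

The smallest instance is $\ell=3$ and $q=4$, where $G$ has rank $8$.
Theorem D also provides an example of the kind that is missing in \cite{GL}, and it has a consequence which involves only finite groups.

\begin{TheoremE}[Corollary \ref{cor_main}]
In the situation of Theorem D the fundamental class of $G(\Fq)$ vanishes.
Moreover, the groups $G(\Fq)$ and $G(\mathbb{F}_{q^{\ell}})$ have different mod $\ell$ Poincar\'e series.
\end{TheoremE}

\medskip

The sections are arranged as follows.
Section \ref{sec_paths} introduces Frobenius paths and the module structure.
In Section \ref{sec_sections} we construct homological sections and treat simply connected groups.
Section \ref{sec_heisenberg} studies a disconnected group of dimension one whose defect is not zero.
In Section \ref{sec_localization} we prove the localization formula for the defect.
In Section \ref{sec_counterexample} we determine the relevant centralizers in the group \eqref{eq_group} and prove Theorems D and E.
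Appendix \ref{sec_appendix} contains Duflot's formula in the form that we use.

\section{Frobenius paths and the module structure}\label{sec_paths}

In this section we define twisted path spaces of classifying stacks and let the free loops act on them.
We then give a condition under which the resulting module is free.

\subsection{The space of paths with respect to the Frobenius map}

Throughout the paper $\ell$ is an odd prime, $q$ is a prime power with $q\equiv1\bmod\ell$, and $k$ is an algebraic closure of $\Fq$.
By a \textit{group} we mean a smooth affine algebraic group over $k$ which is defined over $\Fq$.
Its Frobenius endomorphism is denoted by $F$ and its identity component by a superscript $0$.
A torus is \textit{split} if $F$ acts on it as the $q$-th power map.
In that case $F$ fixes its $\ell$-torsion.

Cohomology means \'etale cohomology of varieties or quotient stacks, with coefficients in $\Fl$ unless stated otherwise.
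We refer to \cite{LO} and \cite{IZ} for the formalism, and we trivialize all Tate twists.
If a group $C$ acts on a variety $Y$ and $\rho\colon[Y/C]\to BC$ is the projection, then the cohomology sheaves of $R\rho_*\Fl$ are locally constant with stalk $\HH^{\bullet}(Y)$.
The K\"unneth formula holds for fiber products of such projections.
Both facts follow from smooth base change along $\operatorname{Spec}k\to BC$ and the K\"unneth formula over a field.

We write $h(\mathcal{X})=\sum_i\dim\HH^i(\mathcal{X})\,t^i$ for the Poincar\'e series of a stack $\mathcal{X}$, and we use the same symbol for graded vector spaces.
If $\mathcal{Y}\to\mathcal{X}$ is a principal $\Gm$-bundle with first Chern class $e\in\HH^2(\mathcal{X})$, then the Gysin sequence gives
\begin{equation}\label{eq_gysin}
   h(\mathcal{Y})=(1+t)\,h(\mathcal{X})-(1+t^{-1})\,h\big(e\cdot\HH^{\bullet}(\mathcal{X})\big).
\end{equation}

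\begin{definition}
Let $C$ be a group and let $\sigma\in\{\id,F\}$.
We denote by $P_{\sigma}BC$ the quotient stack of $C$ by the action
$$ g\cdot x=g\,x\,\sigma(g)^{-1}\quad\text{for}\ g,x\in C, $$
and by $\ev\colon P_{\sigma}BC\to BC$ the projection.
We call $P_FBC$ the \textit{space of Frobenius paths} and $\Lambda BC=P_{\id}BC$ the \textit{free loop space} of $BC$.
The \textit{defect} of $C$ is the series
$$ D(C)=h(\Lambda BC)-h(P_FBC). $$
\end{definition}

The stack $P_{\sigma}BC$ is the pullback of the diagonal of $BC$ along the graph of $B\sigma$.
Its points are thus points of $BC$ together with a path to their image under $B\sigma$.
By the K\"unneth formula we have
\begin{equation}\label{eq_product}
   D(C'\times C)=h(\Lambda BC')\,D(C)\qquad\text{if}\ D(C')=0.
\end{equation}

\begin{prop}\label{prop_comparison}
Let $G$ be a split connected reductive group.
Then $\HH^{\bullet}(P_FBG)\cong\HH^{\bullet}(G(\Fq))$ and $\HH^{\bullet}(\Lambda BG)\cong\HH^{\bullet}(\Lambda BG(\mathbb{C}))$.
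\end{prop}
\begin{proof}
By Lang's theorem the action for $\sigma=F$ is transitive, and the stabilizer of $1$ is the finite group $G^F=G(\Fq)$.
This gives the first claim.

The space $\Lambda BG(\mathbb{C})$ is weakly equivalent to the Borel construction of the conjugation action.
Hence both sides of the second claim are computed by the simplicial scheme of this action.
It is defined over $\mathbb{Z}$ and its terms are the powers $G^j$.
Embed the ring $\mathcal{O}$ of Witt vectors of $k$ into $\mathbb{C}$.
For a split reductive group the restriction maps from the mod $\ell$ cohomology over $\mathcal{O}$ to that over $k$ and to that over $\mathbb{C}$ are isomorphisms, see \cite{FP}.
We apply this to each $G^j$ and use the spectral sequence of a simplicial scheme.
\end{proof}

\subsection{The module structure and homological sections}

A loop can be concatenated with a twisted path that starts at its basepoint.
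In our model this is the multiplication $(y,x)\mapsto yx$ of $C$.
It is equivariant for the untwisted action on $y$ and the twisted actions on $x$ and $yx$, so it defines a map
$$ \mathrm{concat}\colon\Lambda BC\times_{BC}P_{\sigma}BC\to P_{\sigma}BC . $$
Let $K_{\sigma}=R\,\ev_*\Fl$ be the complex on $BC$ associated to $P_{\sigma}BC$.
Concatenation induces a morphism
$$ \mathrm{concat}^*\colon K_{\sigma}\to K_{\id}\otimes K_{\sigma}. $$
This is the fiberwise dual of a left module structure over the loop ring, as considered in \cite[Section 2]{Ste} and \cite{GL}.
A section of $\ev$ would identify $P_{\sigma}BC$ with $\Lambda BC$.
For our purposes a weaker notion is enough.

\begin{definition}\label{def_section}
A \textit{homological section} of a morphism $\rho\colon\mathcal{X}\to\mathcal{Y}$ is a left inverse of the unit $\Fl\to R\rho_*\Fl$ in the derived category of $\mathcal{Y}$.
We say that a group $C$ \textit{has a homological section} if $\ev\colon P_FBC\to BC$ has one.
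\end{definition}

\begin{theorem}\label{thm_free}
Let $C$ be a group with a homological section such that $\pi_0(C)$ is an $\ell$-group.
Then $K_F\cong K_{\id}$.
In particular $\HH^{\bullet}(P_FBC)\cong\HH^{\bullet}(\Lambda BC)$ as graded $\HH^{\bullet}(BC)$-modules and $D(C)=0$.
\end{theorem}
\begin{proof}
Let $s\colon K_F\to\Fl$ be a homological section and consider the composition
$$ K_F\xrightarrow{\ \mathrm{concat}^*\ }K_{\id}\otimes K_F\xrightarrow{\ \id\otimes s\ }K_{\id}. $$
It suffices to show that it induces an isomorphism on stalks.
There $s$ is a linear form on $\HH^0(C)$ with $s(1)=1$, that is, an element $\sum_cs_c\,c$ of $\Fl[\pi_0(C)]$ with $\sum_cs_c=1$.
The composition acts on $\HH^{\bullet}(C)$ as $\sum_cs_cR_c^*$, where $R_c$ is right translation by any element of the component $c$.
The group ring of an $\ell$-group over $\Fl$ is local, so $\sum_cs_c\,c$ is a unit.
\end{proof}

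The next lemma collects the two ways in which we obtain homological sections.

\begin{lemma}\label{lemma_formal}
Let $C$ be a group.
\begin{enumerate}
\item A composition of morphisms with homological sections has a homological section.
If $\rho\circ\rho'$ has one, then so does $\rho$.
In particular, if an $F$-stable subgroup $H\subseteq C$ and the morphism $BH\to BC$ have homological sections, then so does $C$.
\item Let $Y$ be a $C$-variety with $\HH^n(Y)\cong\Fl$ and $\HH^i(Y)=0$ for $i>n$.
If some class $a\in\HH^n([Y/C])$ restricts to a generator of $\HH^n(Y)$, then $\rho\colon[Y/C]\to BC$ has a homological section.
\end{enumerate}
\end{lemma}
\begin{proof}
The unit of $\rho\circ\rho'$ is the unit of $\rho$ followed by $R\rho_*$ of the unit of $\rho'$.
This gives the first two claims in (1).
The third follows because $P_FBH\to BH\to BC$ factors through $P_FBC$.

In (2) the class $a$ trivializes the local system $R^n\rho_*\Fl$.
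Multiplication by $a$, followed by truncation, is a morphism
$$ R\rho_*\Fl\to R\rho_*\Fl[n]\to R^n\rho_*\Fl\cong\Fl . $$
Its composition with the unit is an element of $\HH^0(BC)=\Fl$.
On the stalk we see that this element is $1$.
\end{proof}

\section{Existence of homological sections}\label{sec_sections}

We first construct homological sections for cyclic extensions of tori.
We then reduce larger groups to these by means of Chern classes, and we prove Theorem B.

\subsection{Cyclic extensions of tori}

\begin{lemma}\label{lemma_cyclic}
Let $H=Q\times(T\rtimes\pi)$, where $T$ is a split torus and where $Q$ and $\pi$ are finite subgroups of $H^F$ with $|\pi|\in\{1,\ell\}$.
Then $H$ has a homological section.
\end{lemma}
\begin{proof}
The morphism $BH^F\to BH$ factors through $P_FBH$, so it suffices to find a homological section of this morphism.
We apply Lemma \ref{lemma_formal}(2) to $Y=H/H^F=T/T^F$.
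This is a torus of dimension $n=\dim T$, so its cohomology is an exterior algebra on $n$ classes of degree one.
The covering $T\to Y$ is connected.
Hence $\HH^1(T^F)\to\HH^1(Y)$ is injective, and it is bijective for dimension reasons.

Let $M=T^F\otimes\Fl$, so that $M\rtimes\pi$ is a quotient of $H^F$.
We need a class in $\HH^n(M\rtimes\pi)$ whose restriction to $M$ is the product of a basis of $\HH^1(M)$.
The module $M$ is a sum of Jordan blocks of size at most $\ell$, and we can multiply classes pulled back from the blocks.
We may therefore assume that $M$ is a single block, of size $n\leq\ell$.

If $n<\ell$, consider the class $\iota\in\HH^1(M\rtimes\pi;M)$ of the cocycle $(m,g)\mapsto m$.
The determinant $M^{\otimes n}\to\Fl$ is $\pi$-invariant, so it sends $\iota^n$ to a class in $\HH^n(M\rtimes\pi)$.
The restriction of this class to $M$ is $\pm n!\,x_1\cdots x_n$ for a basis $x_1,\ldots,x_n$ of $\HH^1(M)$, and $n!$ is a unit.

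If $n=\ell$, then $M\rtimes\pi$ is the wreath product $\mathbb{Z}/\ell\wr\mathbb{Z}/\ell$.
By Nakaoka's theorem its cohomology maps onto the invariants $\HH^{\bullet}(M)^{\pi}$, see \cite[Section 5.3]{Eve}.
The product $x_1\cdots x_{\ell}$ is invariant because an $\ell$-cycle is an even permutation.
\end{proof}

\subsection{Reduction to cyclic extensions}

Let $C$ be a group whose identity component is reductive, with split maximal torus $T$.
Let $\Phi$ be the root system of $C^0$, let $W$ be its Weyl group, let $N=|\Phi|/2$ and let $\Delta$ be the product of the positive roots.
For a homogeneous polynomial $f$ of degree $N$ in the characters of $T$ we set
$$ \deg f=\sum_{w\in W}w(f/\Delta)\in\mathbb{Z}. $$
Up to sign this is the degree of the class defined by $f$ on the flag variety of $C^0$, see \cite{Dem}.

\begin{lemma}\label{lemma_chern}
Let $H\subseteq C$ be a subgroup with $H^0=T$ and $C=C^0H$, such that $H/T$ is an $\ell$-group.
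Set $\pi^0=(H\cap C^0)/T$.
Assume that $H$ has an $N$-dimensional representation $U$ such that the product $f$ of its weights satisfies $\deg f/|\pi^0|\in\Zl^{\times}$.
Then $BH\to BC$ has a homological section.
\end{lemma}
\begin{proof}
We have $BH=[Y/C]$ for $Y=C/H$.
This variety is the quotient of $\widetilde Y=C^0/T$ by the free action of $\pi^0$, so it is affine of dimension $2N$.
By Artin's vanishing theorem its cohomology with any constructible coefficients vanishes above degree $2N$.
Let $p\colon\widetilde Y\to Y$ be the covering.
The trace $p_*\Zl\to\Zl$ is surjective, and therefore so is the transfer
$$ \HH^{2N}(\widetilde Y;\Zl)\to\HH^{2N}(Y;\Zl). $$

The variety $\widetilde Y$ is a bundle of affine spaces over the flag variety.
Hence $\HH^{2N}(\widetilde Y;\Zl)$ is free on one generator $\eta$.
The group $W$ acts on it by the sign, so $\pi^0$ acts trivially.
The transfer $\eta'$ of $\eta$ thus satisfies $p^*\eta'=|\pi^0|\,\eta$.
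It follows that $\HH^{2N}(Y;\Zl)$ is free on $\eta'$, and that $\HH^{2N}(Y)\cong\Fl$.

The Chern class $c_N(U)$ pulls back to $\pm\deg f\cdot\eta$ on $\widetilde Y$.
It therefore restricts to a generator of $\HH^{2N}(Y)$, and we can apply Lemma \ref{lemma_formal}(2).
\end{proof}

We denote by $\varepsilon_1,\ldots,\varepsilon_{\ell}$ the weights of the standard representation of $\SL_{\ell}$, and by $\varepsilon'_1,\ldots,\varepsilon'_{\ell}$ those of a second copy.
Let $\mathbf{s}\in\SL_{\ell}$ be the matrix which permutes the standard basis cyclically.

\begin{prop}\label{prop_criterion}
Assume that $\pi_0(C)$ is an $\ell$-group.
Then $C$ has a homological section in each of the following cases.
\begin{enumerate}
\item The preimage $H\subseteq N_C(T)$ of a Sylow $\ell$-subgroup of $N_C(T)/T$ has the form described in Lemma \ref{lemma_cyclic}.
\item The group $C$ is connected and $|W|$ is not divisible by $\ell^3$.
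There is a homomorphism $\varphi\colon\SL_{\ell}\times\SL_{\ell}\to C$ over $\Fq$ which maps the diagonal torus into $T$ and the root groups isomorphically onto root groups.
Moreover, there is a character $\chi$ of $T$ with $\chi\circ\varphi=m\varepsilon_1+m'\varepsilon'_1$, where $m$ and $m'$ are prime to $\ell$.
\end{enumerate}
\end{prop}
\begin{proof}
In both cases we find a subgroup $H$ to which Lemmas \ref{lemma_cyclic} and \ref{lemma_chern} apply.
The claim then follows from Lemma \ref{lemma_formal}(1).
We shall use that a group of odd order cannot send a root to its negative.

In case (1) the group $N_C(T)$ maps onto the $\ell$-group $\pi_0(C)$, and hence so does $H$.
Since $W$ is normal in $N_C(T)/T$, the group $\pi^0$ is a Sylow subgroup of $W$.
Choose an $H$-stable subset of $\Phi$ containing exactly one root of each pair $\pm\alpha$, and let $U$ be the sum of the corresponding root spaces.
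Then $f=\pm\Delta$ and $\deg f=\pm|W|$, as required.

In case (2) let $\tau=\varphi(\mathbf{s},\mathbf{s})$ and $H=T\rtimes\langle\tau\rangle$.
Let $\Phi_0\subseteq\Phi$, $W_0=S_{\ell}\times S_{\ell}$ and $\Delta_0$ be the roots, the Weyl group and the product of the positive roots of $\SL_{\ell}\times\SL_{\ell}$.
We regard the $\varepsilon_i$ and $\varepsilon_j'$ as rational combinations of the roots in $\Phi_0$.
Then $\chi=m\varepsilon_1+m'\varepsilon_1'+\chi_0$, where $\chi_0$ is fixed by $W_0$.
Set $a_i=m\varepsilon_i+\chi_0$ and $b_j=m'\varepsilon_j'$.
The sums $a_i+b_j$ are conjugate to $\chi$ under $W_0$, so they are characters of $T$.
Those with $i\neq j$ are permuted freely by $\tau$.
They are therefore the weights of a representation $U_1$ of $H$ which is induced from $T$.
Let $f_1=\prod_{i\neq j}(a_i+b_j)$.
By Cauchy's determinant formula we have
$$ \sum_{w\in W_0}\operatorname{sgn}(w)\,wf_1
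 =\ell!\,\prod_{i,j}(a_i+b_j)\,\det\Big(\frac{1}{a_i+b_j}\Big)_{i,j}
 =\ell!\,\prod_{i<j}(a_i-a_j)(b_i-b_j). $$
The right hand side equals $\pm\ell!\,(mm')^{\ell(\ell-1)/2}\Delta_0$.

Now choose a $\tau$-stable subset of $\Phi\smallsetminus\Phi_0$ containing exactly one root of each pair $\pm\alpha$.
Let $U_2$ be the sum of the corresponding root spaces.
The representation $U=U_1\oplus U_2$ has dimension $N$, and the product of its weights is $f=\pm f_1\Delta/\Delta_0$.
Consequently
$$ \deg f=\pm\sum_{w\in W}w(f_1/\Delta_0)=\pm[W:W_0]\cdot\ell!\cdot(mm')^{\ell(\ell-1)/2}. $$
This number is divisible by $\ell$ exactly once, and $|\pi^0|=\ell$.
\end{proof}

\subsection{Simply connected groups}

\begin{theorem}\label{thm_simply_connected}
Let $G$ be a split simply connected semisimple group.
Assume that $\ell\geq5$, or that $\ell=3$ and $G$ has no factor of type $E_6$, $E_7$ or $E_8$.
Then $\HH^{\bullet}(G(\Fq))\cong\HH^{\bullet}(\Lambda BG(\mathbb{C}))$ as graded $\HH^{\bullet}(BG)$-modules.
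\end{theorem}
\begin{proof}
By the K\"unneth formula we may assume that $G$ is simple.
By Theorem \ref{thm_free} and Proposition \ref{prop_comparison} it suffices to show that $G$ has a homological section.

If $\ell$ is not a torsion prime of $G$, then there is a product $f$ of $N$ characters with $\deg f$ prime to $\ell$, see \cite{Dem}.
We can then apply Lemmas \ref{lemma_cyclic} and \ref{lemma_chern} with $H=T$.

The remaining cases are $E_8$ with $\ell=5$ and $F_4$ with $\ell=3$.
The Weyl groups have orders $2^{14}3^55^27$ and $2^73^2$.
Removing the node with coefficient $\ell$ from the extended Dynkin diagram leaves two components of type $A_{\ell-1}$.
This gives a homomorphism $\varphi\colon\SL_{\ell}\times\SL_{\ell}\to G$ onto a subgroup of maximal rank, with kernel of order $\ell$.
Each of the two factors maps onto the derived group of a Levi subgroup, which is simply connected.
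Hence $\varphi$ is injective on each factor, and its kernel is $\{(z,z^c)\,|\,z\in\mu_{\ell}\}$ for some $c$ prime to $\ell$.
The weight $-c\,\varepsilon_1+\varepsilon_1'$ is trivial on the kernel, so Proposition \ref{prop_criterion}(2) applies.
\end{proof}

\section{Frobenius paths for a Heisenberg group}\label{sec_heisenberg}

In this section we study a disconnected group with non-zero defect.
It will later appear as a factor of a centralizer.

Let $\zeta\in\Fq$ be a primitive $\ell$-th root of unity and let $\mathbf{d}=\mathrm{diag}(1,\zeta,\ldots,\zeta^{\ell-1})$.
The matrices $\mathbf{s}$ and $\mathbf{d}$ generate an extraspecial group $E\subseteq\SL_{\ell}(\Fq)$ of order $\ell^3$ and exponent $\ell$.
Its center is $\mu_{\ell}$, and the commutator is a symplectic form on $\Gamma=E/\mu_{\ell}\cong\Fl^2$.
We define
$$ \Et=\Gm\cdot E\subseteq\GL_{\ell}. $$

\begin{prop}\label{prop_heisenberg}
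If $q\equiv1\bmod\ell^2$, then $D(\Et)=0$.
Otherwise we have the coefficientwise inequality
$$ D(\Et)\geq\frac{t+t^2}{1-t^{2\ell}} . $$
\end{prop}
\begin{proof}
For $v\in\Gamma$ choose a lift $\tilde v\in E$, and let $\lambda_v$ be the character $g\mapsto g\tilde vg^{-1}\tilde v^{-1}$ of $\Et$.
If $g=ze$ with $z\in\Gm$ and $e\in E$, then $\det g=z^{\ell}$ and $F(g)=z^{q-1}g$.
Both actions of $\Et$ on itself therefore preserve the component $\Gm\tilde v$.
The untwisted action on it is multiplication by $\lambda_v$, and the twisted action is multiplication by $\lambda_v\cdot\det^{(1-q)/\ell}$.
Thus $\Lambda B\Et$ and $P_FB\Et$ are disjoint unions of principal $\Gm$-bundles $\Lambda_v$ and $P_v$ over $B\Et$, for $v\in\Gamma$.
Their Chern classes are, up to a common sign,
$$ c_1(\lambda_v)\qquad\text{and}\qquad c_1(\lambda_v)+\tfrac{1-q}{\ell}\,\omega,\qquad\text{where}\ \omega=c_1(\det)\in\HH^2(B\Et). $$
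If $\ell^2$ divides $q-1$, these classes agree, and $D(\Et)=0$ by \eqref{eq_gysin}.
From now on we assume that $(1-q)/\ell$ is prime to $\ell$.

\medskip

\textit{The component $v=0$.}
By \eqref{eq_gysin} we have
$$ h(\Lambda_0)-h(P_0)=(1+t^{-1})\,h\big(\omega\cdot\HH^{\bullet}(B\Et)\big). $$
An $\ell$-th root of the character $\det$ would restrict to the identity on $\Gm$.
This is impossible, since the commutator subgroup of $\Et$ is $\mu_{\ell}$.
Hence $\omega\neq0$ by the Kummer sequence.

Let $c_{\ell}$ be the top Chern class of the standard representation of $\Et$.
Following Duflot \cite{Duf81} we pull back along the multiplication $\Gm\times\Et\to\Et$ and write $\HH^{\bullet}(B\Gm)=\Fl[b]$.
Then $\omega$ goes to $\ell b+\omega=\omega$, and $c_{\ell}$ goes to a monic polynomial in $b$.
It follows that $\omega c_{\ell}^j\neq0$ for all $j\geq0$.
We conclude that
$$ h(\Lambda_0)-h(P_0)\geq\frac{t+t^2}{1-t^{2\ell}}. $$
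It remains to show that $h(P_v)\leq h(\Lambda_v)$ for $v\neq0$.

\medskip

\textit{The loops for $v\neq0$.}
The kernel of $\lambda_v$ is $K=\Gm\times\langle\tilde v\rangle$.
The stack $\Lambda_v$ is a bundle over $\Gm/\mu_{\ell}\cong\Gm$ with fiber $BK$, and its monodromy is given by the conjugation action of $\Et/K\cong\mathbb{Z}/\ell$.
We have $\HH^{\bullet}(BK)=\Fl[b,u]\otimes\Lambda(x)$, where $x$ and $u$ are the generators of degree $1$ and $2$ coming from $\langle\tilde v\rangle$.
A generator of $\Et/K$ fixes $x$ and $u$ and sends $b$ to $b+u$.
The invariants are $\Fl[b^{\ell}-bu^{\ell-1},u]\otimes\Lambda(x)$.
The cohomology of $\Gm$ with coefficients in such a tame local system consists of the invariants in degree $0$ and the coinvariants in degree $1$, and these have the same dimension.
The Leray spectral sequence gives
$$ h(\Lambda_v)=\frac{1+t}{(1-t)(1-t^{2\ell})}. $$

\medskip

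\textit{The Frobenius paths for $v\neq0$.}
The twisted action on $\Gm\tilde v$ is transitive with stabilizer $\{ze\,|\,z^{q-1}=\lambda_v(e)\}$.
This is the product of a central cyclic group of order prime to $\ell$ and a group $\Pi$ of order $\ell^3$.
The group $\Pi$ maps onto $\Gamma$, so it is not abelian.
It contains an element $ze$ with $\lambda_v(e)\neq1$, and this element has order $\ell^2$.
Hence $\Pi\cong\mathbb{Z}/\ell^2\rtimes\mathbb{Z}/\ell$ and $h(P_v)=h(B\Pi)$.

The cohomology of $\Pi$ is known, see \cite{Die}, and we recall the upper bound that we need.
The Lyndon-Hochschild-Serre spectral sequence has second page $\Lambda(y,x)\otimes\Fl[w,u]$.
Here $y,w$ are the generators of degree $1,2$ for $\mathbb{Z}/\ell^2$, and $x,u$ are those for $\mathbb{Z}/\ell$.
Since the extension splits, we have $d_2y=0$ and $d_3w=0$.
As a pro-$\ell$ group, $\Pi$ has the presentation
$$ \big\langle g_1,g_2\,\big|\,g_2^{\ell}=1,\ g_2g_1g_2^{-1}=g_1^{1+\ell}\big\rangle, $$
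because $(1+\ell)^{\ell}-1$ is $\ell^2$ times an $\ell$-adic unit.
Therefore $\dim\HH^2(\Pi)\leq2$.
The classes $yx$ and $u$ survive, so $d_2w$ must be a non-zero multiple of $yu$.
The third page is then
$$ \Fl[w^{\ell}]\otimes\Lambda(x)\otimes\Big(\Fl[u]\{1,\,yw^{\ell-1}\}\oplus\Fl\{y,\,yw,\ldots,yw^{\ell-2}\}\Big). $$
Its Poincar\'e series is
$$ \frac{1}{1-t^{2\ell}}\cdot\Big(\frac{1+t^{2\ell-1}}{1-t}+\frac{t-t^{2\ell-1}}{1-t}\Big)=\frac{1+t}{(1-t)(1-t^{2\ell})}. $$
This shows that $h(P_v)\leq h(\Lambda_v)$.
\end{proof}

\section{Localization of the defect}\label{sec_localization}

In this section we express the leading term of the defect of a group through the defects of centralizers.
We first pass to the action of an elementary abelian group on a smooth variety, as in \cite{Qui71}, and then use Duflot's formula from Appendix \ref{sec_appendix}.

Let $S=(\mu_{\ell})^n\subseteq\GL_n$ be the group of diagonal matrices of order dividing $\ell$.
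For a subgroup $V\subseteq S$ let $L_V$ be its centralizer in $\GL_n$.
This is a product of general linear groups which contains $S$.
Let $p_V$ be the product of $(1+t)^n$ with the Poincar\'e polynomial of the flag variety of $L_V$.
For every quotient stack $\mathcal{X}$ over $BL_V$ we have
\begin{equation}\label{eq_leray_hirsch}
   h(\mathcal{X}\times_{BL_V}BS)=p_V\cdot h(\mathcal{X}).
\end{equation}
Indeed, pulling back to the classifying stack of the diagonal torus gives a bundle of affine spaces over a flag bundle.
Pulling back further to $BS$ gives a tower of $n$ principal $\Gm$-bundles whose Chern classes are divisible by $\ell$, and we apply \eqref{eq_gysin}.

\begin{theorem}\label{thm_localization}
Let $G$ be a connected reductive group and let $r\geq1$.
Assume that for every conjugacy class of elementary abelian $\ell$-subgroups of $G$ of rank at least $r$ we are given a representative $A\subseteq G^F$.
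Assume that $D(C_G(A))=0$ whenever $\rk A>r$.
Then $D(G)$ is a rational function with a pole of order at most $r$ at $t=1$.
There are finitely many representatives of rank $r$, and for $t\nearrow1$ we have
$$ D(G)=\sum_{\rk A=r}\gamma_A(t)\,D(C_G(A))+O\big((1-t)^{1-r}\big), $$
where the $\gamma_A$ are rational functions which are regular and positive at $t=1$.
\end{theorem}
\begin{proof}
Embed $G$ into some $\GL_n$.
For $\sigma\in\{\id,F\}$ let $X_{\sigma}$ be the quotient of $\GL_n\times G$ by the free action
$$ g\cdot(u,x)=\big(ug^{-1},\,g\,x\,\sigma(g)^{-1}\big)\quad\text{for}\ g\in G. $$
This is a smooth affine variety of dimension $n^2$, and $S$ acts on it by left multiplication on $u$.
For a subgroup $V\subseteq S$ let $f_V^{\sigma}$ and $g_V^{\sigma}$ be the series that Lemma \ref{lemma_duflot} assigns to the fixed locus $X_{\sigma}^V$ and to the set of points with stabilizer exactly $V$.
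Set $f_V=f_V^{\id}-f_V^F$ and $g_V=g_V^{\id}-g_V^F$.
By that lemma
\begin{equation}\label{eq_strata}
   f_V=\sum_{V'\supseteq V}g_{V'},\qquad\text{and}\qquad(1-t)^{\rk V}g_V\ \text{is a polynomial.}
\end{equation}
We have $[X_{\sigma}/S]=P_{\sigma}BG\times_{B\GL_n}BS$.
For the trivial subgroup, \eqref{eq_leray_hirsch} therefore gives
\begin{equation}\label{eq_trivial_subgroup}
   f_1=p_1\cdot D(G).
\end{equation}

We now compute $f_V$ for $\rk V\geq r$.
The variety $X_{\sigma}$ is a bundle over $\GL_n/G$ with fiber $G$.
A coset $uG$ is fixed by $V$ if and only if $\phi_u(v)=u^{-1}vu$ defines a homomorphism $\phi_u\colon V\to G$.
Two fixed cosets lie in the same $L_V$-orbit if and only if the corresponding homomorphisms are conjugate in $G$.
Taking $V$-invariants is exact, so the tangent space of $(\GL_n/G)^V$ at $uG$ is $\mathfrak{gl}_n^{\phi_u}/\mathfrak{g}^{\phi_u}$.
Hence every $L_V$-orbit in $(\GL_n/G)^V$ is open, and there are finitely many of them.

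In each orbit choose $u$ such that the image of $\phi=\phi_u$ is one of the given representatives, and let $C_{\phi}$ be the centralizer of this image in $G$.
The orbit is isomorphic to $L_V/C_{\phi}$, where $C_{\phi}$ is embedded into $L_V$ through conjugation by $u$.
The fixed points of $V$ in the fiber over $uG$ are the $x\in G$ with $\phi(v)\,x\,\sigma(\phi(v))^{-1}=x$ for all $v\in V$.
Since $\sigma\circ\phi=\phi$, this set is $C_{\phi}$, and $C_{\phi}$ acts on it by $\sigma$-twisted conjugation.
The part of $X_{\sigma}^V$ lying over our orbit is thus $(L_V\times C_{\phi})/C_{\phi}$.
It has dimension $\dim L_V$, and its quotient by $S$ is $P_{\sigma}BC_{\phi}\times_{BL_V}BS$.
By \eqref{eq_leray_hirsch} we obtain
\begin{equation}\label{eq_fixed_locus}
   f_V=t^{2(n^2-\dim L_V)}\,p_V\sum_{\phi}D(C_{\phi}).
\end{equation}

By assumption $f_V=0$ for $\rk V>r$.
Descending induction in \eqref{eq_strata} shows that $g_V=0$ for $\rk V>r$ and that $g_V=f_V$ for $\rk V=r$.
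Hence
$$ p_1\cdot D(G)=\sum_{\rk V=r}f_V+\sum_{\rk V<r}g_V . $$
The terms of the first sum have poles of order at most $r$ at $t=1$, and those of the second have poles of order at most $r-1$.
Every elementary abelian $\ell$-subgroup of $G$ is conjugate in $\GL_n$ to a subgroup of $S$.
So each representative of rank $r$ occurs in \eqref{eq_fixed_locus} for at least one $V$.
The claim follows because $p_V(1)>0$ for all $V$.
\end{proof}

\section{A counterexample to Tezuka's conjecture}\label{sec_counterexample}

In this final section $G$ is the split semisimple group \eqref{eq_group}.
It is the image of $(\SL_{\ell})^4$ in the general linear group of $(k^{\ell})^{\otimes4}$.
Its center is $Z\cong\mu_{\ell}$ and we have $G/Z=(\PGL_{\ell})^4$.
We first determine the centralizers of the elementary abelian subgroups of large rank and then prove the main theorem.

\subsection{Centralizers of elementary abelian subgroups}

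For $I\subseteq\{1,2,3,4\}$ we consider three subgroups $G_I$, $E_I$ and $T_I$ of $G$.
Each is generated by $Z$ together with one subgroup of every factor with index in $I$.
This subgroup is $\SL_{\ell}$, the group $E$ and the diagonal torus, respectively.
The group $E_I$ has exponent $\ell$ and is fixed by $F$, and the commutator is a symplectic form on $E_I/Z=\Gamma^I$.
If $I\neq\emptyset$, then $T_I$ is a split torus of dimension $(\ell-1)|I|$.

We recall the elementary abelian $\ell$-subgroups of $\PGL_{\ell}$.
If the preimage in $\SL_{\ell}$ of such a subgroup is abelian, then it can be diagonalized.
Otherwise it contains two elements with commutator $\zeta$.
Their images are simultaneously conjugate to those of $\mathbf{s}$ and $\mathbf{d}$, so they generate a conjugate of $\Gamma$.
Since $\Gamma$ is its own centralizer in $\PGL_{\ell}$, the whole subgroup is then conjugate to $\Gamma$.

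\begin{prop}\label{prop_centralizers}
Every elementary abelian $\ell$-subgroup of $G$ of rank at least $\ell+1$ is conjugate to a subgroup $A\subseteq G^F$ whose centralizer $C$ satisfies one of the following.
\begin{enumerate}
\item[(a)] We have $D(C)=0$.
\item[(b)] The rank of $A$ is $\ell+1$, and there is an isomorphism $C\cong(\mathbb{Z}/\ell)^2\times\Gm^{\ell-2}\times\Et$ which is compatible with $F$.
\end{enumerate}
Moreover, case (b) occurs.
\end{prop}
\begin{proof}
Replacing $A$ by $AZ$ does not change the centralizer, so we may assume that $Z\subseteq A$.
Let $A_i$ be the image of $A$ in the $i$-th copy of $\PGL_{\ell}$.
After a conjugation we have $A_i=\Gamma$ for all $i$ in some set $I$, while $A_j$ is diagonal for all $j$ in the complement $J$.
Then $A\subseteq E_IT_J$.
If $a=ey\in A$ with $e\in E_I$ and $y\in T_J$, then $y^{\ell}=a^{\ell}=1$.
Hence $A\subseteq G^F$.

Let $\bar A\subseteq\Gamma^I$ be the image of $A$ and let $A'=A\cap T_J$, so that
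$$ \rk A=\dim\bar A+\rk A'. $$
The subspace $\bar A$ is isotropic and maps onto each factor $\Gamma$.
In particular $|I|\neq1$, and $2\leq\dim\bar A\leq|I|$ if $I\neq\emptyset$.
Since $\Gamma$ is its own centralizer we have $C\subseteq E_IG_J$.
If $J=\emptyset$, then $F$ is the identity on $C$ and (a) holds.
We assume from now on that $J\neq\emptyset$.

Taking commutators in $(\SL_{\ell})^4$ defines a homomorphism from the preimage of $C$ to $\mathrm{Hom}(A,(\mu_{\ell})^4)$.
Its kernel is the product of the centralizers in $\SL_{\ell}$ of the preimages of the $A_i$.
These centralizers are $\mu_{\ell}$ for $i\in I$ and connected Levi subgroups for $i\in J$.
Hence $\pi_0(C)$ is an $\ell$-group, and $C^0$ is reductive with maximal torus $T_J$.

The group $N_C(T_J)/T_J$ is contained in $\Gamma^I\times(S_{\ell})^J$, and it meets $\Gamma^I$ in $\bar A^{\perp}$.
Let $H\subseteq C$ be the preimage of a Sylow $\ell$-subgroup and let $\pi$ be the image of $H$ in $(S_{\ell})^J$.
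After conjugating by an element of $G_J$ that normalizes $T_J$, we may assume that $\pi\subseteq\langle\mathbf{s}\rangle^J\cong\Fl^J$.
We then have an exact sequence
$$ 1\to\bar A^{\perp}\to H/T_J\to\pi\to1, $$
and every element of $H/T_J$ is represented by an element of $E_{\{1,2,3,4\}}$.
We distinguish three cases.

\medskip

\textit{Case 1: $\bar A\neq\bar A^{\perp}$.}
Then $|I|=3$ and $\dim\bar A=2$.
Since $\rk A'\leq\ell-1$, the assumption on the rank forces $\rk A=\ell+1$, and $A'$ is the full $\ell$-torsion subgroup of $T_J$.
Thus $A$ is generated by $A'$ and the preimage of $\bar A$ in $E_I$.
The centralizer of $A'$ in $G_J\cong\SL_{\ell}$ is $T_J$.
It follows that $C$ is generated by $T_J$ and the preimage of $\bar A^{\perp}$ in $E_I$.

The space $\bar A^{\perp}$ is the orthogonal sum of $\bar A$ and a symplectic plane, so its preimage is isomorphic to $(\mathbb{Z}/\ell)^2\times E$.
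The cocharacter $z\mapsto\mathrm{diag}(z,\ldots,z,z^{1-\ell})$ identifies $\Gm$ with a direct factor of $T_J$ that contains $Z$.
This gives (b).

Conversely, choose $\gamma\in\GL(\Gamma)$ with determinant $-2$.
The plane $\{(v,v,\gamma v)\,|\,v\in\Gamma\}\subseteq\Gamma^3$ is isotropic and maps onto each factor.
Its preimage in $E_{\{1,2,3\}}$ and the $\ell$-torsion of $T_{\{4\}}$ generate an elementary abelian group of rank $\ell+1$ which falls under Case 1.
So (b) occurs.

\medskip

\textit{Case 2: $\bar A=\bar A^{\perp}$ and $|\pi|\leq\ell$.}
Let $Q$ be a complement of $A'$ in $A$.
It is central in $C$ and maps isomorphically onto $\bar A^{\perp}$.
We lift $\pi$ to a subgroup of $H\cap E_{\{1,2,3,4\}}$ and obtain $H=Q\times(T_J\rtimes\pi)$.
Proposition \ref{prop_criterion}(1) and Theorem \ref{thm_free} give (a).

\medskip

\textit{Case 3: $\bar A=\bar A^{\perp}$ and $|\pi|\geq\ell^2$.}
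Let $J'\subseteq J$ be the set of coordinates on which $\pi\subseteq\Fl^J$ does not vanish, and let $J''=J\smallsetminus J'$.
Every $a\in A'$ commutes with $\prod_j\mathbf{s}^{m_j}$ for all $(m_j)\in\pi$.
For $j\in J'$ the $j$-th component of $a$ therefore commutes with $\mathbf{s}$ up to a scalar, so it is a scalar multiple of some $\mathbf{d}^{n_j}$.
Moreover, we have $\sum_{j\in J'}n_jm_j=0$ for all $(m_j)\in\pi$.
We obtain a homomorphism $A'\to\pi^{\perp}\subseteq\Fl^{J'}$ with kernel in $T_{J''}$.
As $\dim\bar A=|I|$ and $|I|+|J'|=4-|J''|$, this shows that
$$ \rk A\leq|I|+(|J'|-2)+\rk(A\cap T_{J''})=2-|J''|+\rk(A\cap T_{J''}). $$
The right hand side is at most $3$ if $J''=\emptyset$, and at most $\ell$ if $|J''|=1$.
Both bounds contradict $\rk A\geq\ell+1$.

Hence $|J'|=|J''|=2$ and $I=\emptyset$.
It follows that $\pi=\Fl^{J'}$ and $A\subseteq T_{J''}$, so $C$ contains $G_{J'}$.
In particular $H\subseteq C^0$.
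Since $H$ maps onto $\pi_0(C)$, the group $C$ is connected, and a Sylow $\ell$-subgroup of its Weyl group has order $\ell^2$.
We apply Proposition \ref{prop_criterion}(2) to the homomorphism $\SL_{\ell}\times\SL_{\ell}\to G_{J'}$ and to the weight $\chi$ of the vector $e_1\otimes e_1\otimes e_1\otimes e_1$.
Together with Theorem \ref{thm_free} this gives (a).
\end{proof}

\subsection{The Poincar\'e series}

\begin{theorem}\label{thm_main}
Let $G$ be the group \eqref{eq_group} and let $q\equiv1\bmod\ell$.
Then
$$ D(G)=\sum_{i\geq0}\Big(\dim\HH^i(\Lambda BG(\mathbb{C}))-\dim\HH^i(G(\Fq))\Big)\,t^i $$
is a rational function, and the limit
$$ \delta=\lim_{t\nearrow1}\,(1-t)^{\ell+1}D(G) $$
is finite.
If $q\equiv1\bmod\ell^2$, then $\delta=0$.
Otherwise $\delta>0$, and
$$ \dim\HH^i(G(\Fq))<\dim\HH^i(\Lambda BG(\mathbb{C})) $$
for infinitely many $i$.
\end{theorem}
\begin{proof}
The formula for $D(G)$ is Proposition \ref{prop_comparison}.
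By Proposition \ref{prop_centralizers} we can apply Theorem \ref{thm_localization} with $r=\ell+1$.
This shows that $D(G)$ is rational and that $\delta$ is finite.
Only the subgroups of type (b) contribute to the sum in that theorem, and there is at least one of them.

Let $C$ be a centralizer of type (b) and let $C'=(\mathbb{Z}/\ell)^2\times\Gm^{\ell-2}$.
We have $D(C')=0$ by Lemma \ref{lemma_cyclic} and Theorem \ref{thm_free}.
Since $C'$ is commutative we have $\Lambda BC'=C'\times BC'$, and thus $h(\Lambda BC')=\ell^2(1-t)^{-\ell}$.
By \eqref{eq_product} we get
$$ D(C)=\frac{\ell^2}{(1-t)^{\ell}}\,D(\Et). $$
We now use Proposition \ref{prop_heisenberg}.
If $q\equiv1\bmod\ell^2$, then $D(C)=0$ and hence $\delta=0$.
Otherwise we have
$$ (1-t)^{\ell+1}D(C)\geq\ell^2\,(t+t^2)\,\frac{1-t}{1-t^{2\ell}}\qquad\text{for}\ 0<t<1. $$
The right hand side tends to $\ell$ as $t\nearrow1$.
Since all $\gamma_A(1)$ are positive, we conclude that $\delta>0$.
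In this case $D(G)$ is not bounded from above on $(0,1)$, so infinitely many of its coefficients are positive.
\end{proof}

\begin{cor}\label{cor_main}
Let $G$ be the group \eqref{eq_group} and assume that $q\equiv1\bmod\ell$ and $q\not\equiv1\bmod\ell^2$.
Then $G$ has no homological section, and the fundamental class of $G(\Fq)$ in the sense of \cite{GL} vanishes.
The groups $G(\Fq)$ and $G(\mathbb{F}_{q^{\ell}})$ have different mod $\ell$ Poincar\'e series.
\end{cor}
\begin{proof}
A homological section would give $D(G)=0$ by Theorem \ref{thm_free}.
A non-zero fundamental class makes $\HH^{\bullet}(G(\Fq))$ a free module of rank one over the loop ring by \cite{GL}, which again gives $D(G)=0$.
For the last claim note that $q^{\ell}\equiv1\bmod\ell^2$.
The series $h(\Lambda BG)$ does not depend on $q$, while $\delta$ is positive for $q$ and zero for $q^{\ell}$.
\end{proof}

\begin{remark}
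We point out what is not decided here.
\begin{enumerate}
\item The isomorphism in Theorem \ref{thm_simply_connected} is one of $\HH^{\bullet}(BG)$-modules.
We do not claim that it is multiplicative.
\item Our counterexamples are semisimple, but neither simple nor simply connected.
At odd primes, the additive form for simply connected groups is reduced by Theorem \ref{thm_simply_connected} to the types $E_6$, $E_7$ and $E_8$ with $\ell=3$.
\item We have not treated the prime $2$, and the proof does not identify the lowest degree in which the two cohomologies differ.
\end{enumerate}
\end{remark}

\appendix
\section{Duflot's formula in \'etale cohomology}\label{sec_appendix}

The result of this appendix is due to Duflot \cite{Duf83} for smooth actions on manifolds.
Her argument carries over to varieties, and we include it for completeness.

Let $S$ be an elementary abelian $\ell$-group acting on a smooth affine variety $X$.
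For a subgroup $V\subseteq S$ let $X^V$ be the fixed locus, and let $X_V\subseteq X^V$ be the open subset of points whose stabilizer is exactly $V$.
Both are smooth because $\ell$ is invertible in $k$.
For a smooth $S$-stable locally closed subvariety $Y\subseteq X$ we set
$$ h_X(Y)=\sum_{c\geq0}t^{2c}\,h([Y_c/S]), $$
where $Y_c$ is the union of the components of $Y$ which have codimension $c$ in $X$.

\begin{lemma}\label{lemma_duflot}
The series $f_V=h_X(X^V)$ and $g_V=h_X(X_V)$ satisfy
$$ f_V=\sum_{V'\supseteq V}g_{V'}, $$
and $(1-t)^{\rk V}g_V$ is a polynomial.
\end{lemma}
\begin{proof}
Write $S=V\times S'$.
The group $V$ acts trivially on $X_V$ and $S'$ acts freely.
Hence
\begin{equation}\label{eq_kunneth_stratum}
   \HH^{\bullet}([X_V/S])\cong\HH^{\bullet}(BV)\otimes\HH^{\bullet}(X_V/S').
\end{equation}
The first factor has Poincar\'e series $(1-t)^{-\rk V}$ and the second is finite-dimensional.
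This proves the second claim.

For the first claim we remove the strata $X_{V'}$ with $V'\supseteq V$ from $X^V$ one at a time, in order of decreasing rank.
At each step we have an $S$-stable open subset $U\subseteq X^V$ in which the next stratum $X_{V'}=U^{V'}$ is closed.
We show that the Gysin map from the equivariant cohomology of $X_{V'}$ to that of $U$ is injective.
The Gysin sequence then breaks into short exact sequences, which gives $h_X(U)=g_{V'}+h_X(U\smallsetminus X_{V'})$, and the claim follows.

The Gysin map followed by restriction to $X_{V'}$ is multiplication by the equivariant Euler class of the normal bundle.
We use the decomposition \eqref{eq_kunneth_stratum} for $V'$ and work over one connected component of the quotient variety.
There the Euler class equals $e\otimes1$ plus terms of positive degree in the second factor.
The group $V'$ has no non-zero fixed vectors in the normal bundle, so $e$ is a product of Chern classes of non-trivial characters of $V'$.
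It is thus a non-zero element of the polynomial subalgebra of $\HH^{\bullet}(BV')$, over which $\HH^{\bullet}(BV')$ is free.
Filtering by the degree in the second factor shows that the Euler class is not a zero divisor.
\end{proof}

\end{document}
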